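\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\crs}{\operatorname{cr}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\Etwo}[1]{E_{\leqslant\leqslant #1}}
\newcommand{\Ethree}[1]{E_{\leqslant\leqslant\leqslant #1}}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theom}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{expl}[theo]{Example}

\begin{document}

\title{On the $k$-edges of spherical drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balko, Fulek and Kyn\v{c}l conjectured a lower bound on the number of ${\leqslant}{\leqslant}{\leqslant}k$-edges of a simple drawing of $K_n$, which strengthens the Harary--Hill theorem. We prove it for all spherical arc drawings and all choices of outer face, by writing the excess as an explicit sum of non-negative terms. We also show that in a random spherical arc drawing, the classical bound on ${\leqslant}{\leqslant}k$-edges fails for every outer face. Such a drawing is therefore neither bishellable nor seq-shellable, which answers a question of Streltsova and Wagner.
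\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A drawing $D$ of the complete graph $K_n$ in the sphere $S^2$ is \textit{simple} if any two edges have at most one common point, which is either a common endpoint or a crossing. It is a \textit{spherical arc drawing} if any three vertices are linearly independent and the edges are shortest geodesic arcs. Such a drawing is simple. We always assume $n\geqslant 3$.

Fix a point $o$ outside the drawing. The face containing $o$ is the \textit{outer face}, and the \textit{interior} of a triangle $uvw$ is the disc it bounds that avoids $o$. The vertex $w$ lies on the left or on the right of the oriented edge $uv$ according to the side of $uv$ on which this interior lies. An edge is an \textit{$i$-edge} if its smaller side has $i$ vertices. Writing $E_i$ for the number of $i$-edges, we set
$$\Etwo{k}=\sum_{i=0}^k(k+1-i)E_i\quad\text{and}\quad\Ethree{k}=\sum_{j=0}^k\Etwo{j}=\sum_{i=0}^k\binom{k+2-i}{2}E_i.$$
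All these numbers depend on the outer face.

The interest in these numbers comes from their relation to the number of crossings $\crs(D)$, found in \cite{AF05,LVWW04} for rectilinear drawings and in \cite{AAF13} for simple ones. If some outer face satisfies
\begin{equation}\label{eq-double}
\Etwo{k}\geqslant 3\binom{k+3}{3}
\end{equation}
for all $k\leqslant\lfloor n/2\rfloor-2$, then $\crs(D)$ is at least the Harary--Hill number
$$H(n)=\frac14\left\lfloor\frac n2\right\rfloor\left\lfloor\frac{n-1}2\right\rfloor\left\lfloor\frac{n-2}2\right\rfloor\left\lfloor\frac{n-3}2\right\rfloor.$$
Such a face exists in $2$-page drawings \cite{AAF13}, in monotone drawings \cite{BFK15}, and more generally in bishellable \cite{AAF18} and seq-shellable drawings \cite{MO18}. However, \eqref{eq-double} can fail for a badly chosen face. This led Balko, Fulek and Kyn\v{c}l \cite{BFK15} to conjecture that one more summation is enough: every simple drawing, with any outer face, should satisfy
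\begin{equation}\label{eq-triple}
\Ethree{k}\geqslant 3\binom{k+4}{4}\qquad\text{for }0\leqslant k<\frac n2-1.
\end{equation}

The inequality $\crs(D)\geqslant H(n)$ was proved for spherical arc drawings by Streltsova and Wagner \cite{SW25}, and recently for all drawings by OpenAI \cite{Ope26}, see also \cite{Bal26}. For odd $n$ it is the single case $k=\frac{n-5}{2}$ of \eqref{eq-triple}. For even $n$ it is the sum of the cases $k=\frac n2-2$ and $k=\frac n2-3$. Our main result treats all values of $k$ in the spherical setting.

\begin{theom}[Theorem \ref{theo-formula}]
Let $D$ be a spherical arc drawing of $K_n$. For every outer face and every $0\leqslant k<\frac n2-1$, we have
$$\Ethree{k}\geqslant 3\binom{k+4}{4}.$$
\end{theom}

The levels studied in \cite{SW25} count the vertices on each side of the great circle through an edge, and involve no outer face. The sides used in \eqref{eq-triple} differ from these for every convex triangle containing $o$, and the main point of the proof is to control this correction. We move all the vertices along the meridians through $o$, split the count into three functions, and add up their jumps. Summing jumps along a motion is an old device, used by Fabricius-Bjerre \cite{FB62} for double tangents and in \cite{AAH98,SW25} for $k$-edges.

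Streltsova and Wagner \cite[Section 1.2]{SW25} left open how spherical arc drawings relate to the classes of drawings listed above. Our second result shows that a spherical arc drawing may have no face at all satisfying \eqref{eq-double}. The examples are Moon's random drawings \cite{Moo65}, whose number of crossings is asymptotically minimal.

\begin{theom}[Theorem \ref{theo-random}]
Let $\lambda>0$ be small enough and $k=\lfloor(\frac12-\lambda)n\rfloor$. Almost surely, for large $n$, the spherical arc drawing on $n$ uniform random points satisfies
$$\Etwo{k}<3\binom{k+3}{3}$$
for every outer face. In particular, it is neither bishellable nor seq-shellable.
\end{theom}

Conversely, some $2$-page drawings are not spherical arc drawings, so the classes are incomparable. The second theorem also shows that the first one cannot be deduced from \eqref{eq-double}, even by changing the outer face.

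We do not prove \eqref{eq-triple} for arbitrary simple drawings. Our motion uses the linear structure of the sphere, and we do not know what should replace it in general.

\section{A classical count of triangles}
\label{sec-classical}

Let $D$ be a spherical arc drawing with vertex set $V$, and let $0\leqslant k<\frac n2-1$. For an integer $x\geqslant 0$, we set
$$\varphi(x)=\max(k+1-x,0)\quad\text{and}\quad\psi(x)=\sum_{y\geqslant x}\varphi(y).$$
Thus $\psi(x)=\binom{k+2-x}{2}$ for $x\leqslant k$ and $\psi(x)=0$ for $x>k$. The function $\varphi$ is convex and non-increasing, and $\psi(x)-\psi(x+1)=\varphi(x)$.

Moving $o$ inside its face, we can assume that any three points of $V\cup\{o\}$ are linearly independent. We take coordinates in which $o=(0,0,1)$, and rescale each vertex $v$ by a positive factor to a point
$$x_v=(p_v,h_v)\in\RR^2\times\RR,\qquad |p_v|=1,$$
of the vertical cylinder. No two of the points $p_v$ are equal or antipodal.

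Let $e=uv$ be an edge and $w$ a third vertex. We say that $w$ is \textit{between} $u$ and $v$ if $p_w$ lies on the short arc from $p_u$ to $p_v$, and \textit{opposite} to $e$ if $-p_w$ lies on this arc. We denote by $r_e$ the number of vertices $w\neq u,v$ that are not between $u$ and $v$. There are two types of triples $T\subset V$:
\begin{itemize}[label=$\circ$]
\item \textit{central} if $0$ lies in the triangle spanned by the $p_v$, $v\in T$. Each vertex of $T$ is then opposite to the edge joining the other two.
\item \textit{lateral} otherwise. Exactly one vertex of $T$ is then between the other two, which form the \textit{base} of $T$, and no vertex of $T$ is opposite to an edge of $T$.
\end{itemize}

Let $\Pi_T$ be the affine plane through the points $x_v$, $v\in T$. It is not vertical, so it meets the vertical axis at a single point, whose height we denote by $-\tau_T$. By linear independence, $\tau_T\neq 0$. The number $-\tau_T$ is the combination of the heights $h_v$, $v\in T$, whose coefficients are the barycentric coordinates of $0$, and these are all non-zero. Distinct triples thus give distinct linear forms in the heights. After a small perturbation of the heights, which changes no $E_i$, we can assume that the numbers $\tau_T$ are pairwise distinct. In particular, no four points $x_v$ are coplanar. We denote by $A_T$ and $B_T$ the numbers of points $x_v$ lying strictly above and strictly below $\Pi_T$.

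The following identity is a form of the classical count of $j$-facets met by a line, see \cite{Cla93,Wel01}. We include its proof, by the sampling method of \cite{CS89}.

\begin{prop}\label{prop-count}
We have
$$\sum_{T\text{ central}}\varphi(A_T)+\sum_e\psi(r_e)=\binom{k+4}{4}.$$
\end{prop}

\begin{proof}
Let $S\subset V$ have at least two elements. Exactly one of the following happens.
\begin{itemize}[label=$\circ$]
\item The points $p_v$, $v\in S$, lie in an open half-circle. Then $S$ contains no central triple, and it contains a unique edge $uv$ such that all its other elements are between $u$ and $v$.
\item The point $0$ is interior to their convex hull. Then $S$ contains no such edge. It contains a unique central triple $T$ with no point $x_v$, $v\in S$, above $\Pi_T$. Indeed, such a triple is precisely a triangular face of the convex hull of the $x_v$, $v\in S$, that contains the highest point of this hull on the axis, and the axis meets no segment $[x_u,x_v]$.
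\end{itemize}
We give $S$ the weight $(1-z)^{|S|}z^{n-|S|}$ and sum over all $S$ with $|S|\geqslant 2$. This yields
$$\sum_e(1-z)^2z^{r_e}+\sum_{T\text{ central}}(1-z)^3z^{A_T}=1-z^n-nz^{n-1}(1-z).$$
It remains to divide by $(1-z)^5$ and take the coefficient of $z^k$, using $k<n-1$.
\end{proof}

\section{A spherical $k$-edge formula}

We keep the notation of Section \ref{sec-classical}. For $\tau\in\RR$, we set $x_v(\tau)=(p_v,h_v+\tau)$. Given an edge $e=uv$ and a third vertex $w$, we write $p_w=\beta p_u+\gamma p_v$, so that
$$x_w(\tau)=\alpha(\tau)\,o+\beta x_u(\tau)+\gamma x_v(\tau),$$
where
$$\alpha(\tau)=h_w-\beta h_u-\gamma h_v+\tau(1-\beta-\gamma).$$
We say that $w$ is \textit{above} $e$ at time $\tau$ if $\alpha(\tau)>0$, and \textit{below} $e$ if $\alpha(\tau)<0$. The function $\alpha$ vanishes exactly at $\tau=\tau_T$, where $T=\{u,v,w\}$. The line $\beta+\gamma=1$ is the line through $p_u$ and $p_v$, so that $\beta+\gamma>1$ if and only if $w$ is between $u$ and $v$. Hence, as $\tau$ increases through $\tau_T$,
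\begin{itemize}[label=$\circ$]
\item if $w$ is between $u$ and $v$, it passes from above $e$ to below $e$;
\item otherwise, it passes from below $e$ to above $e$.
\end{itemize}
For $\tau$ different from all the $\tau_T$, we split the $n-2$ vertices outside $e$ into three groups:
\begin{itemize}[label=$\circ$]
\item $a_e(\tau)$ vertices that are above $e$ and not opposite to $e$,
\item $b_e(\tau)$ vertices that are below $e$,
\item $c_e(\tau)$ vertices that are above $e$ and opposite to $e$.
\end{itemize}

\begin{lem}\label{lem-sides}
The two sides of $e$ in $D$ have $a_e(0)$ and $b_e(0)+c_e(0)$ vertices. Therefore,
$$\Ethree{k}=\sum_e\Big(\psi\big(a_e(0)\big)+\psi\big(b_e(0)+c_e(0)\big)\Big).$$
\end{lem}

\begin{proof}
The convex triangle $S^2\cap\cone(u,v,w)$ lies on the same side of $e=uv$ as $o$ if and only if $w$ is above $e$ at time $0$. It is the interior of $uvw$ unless it contains $o$. It contains $o$ if and only if $\alpha(0)>0$ and $\beta,\gamma<0$, which means that $w$ is above $e$ and opposite to $e$. This gives the two sides. As $k<\frac n2-1$, the function $\psi$ vanishes on the larger one.
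\end{proof}

Let $T=\{u,w,v\}$ be a lateral triple with base $uv$. Among the vertices lying above $\Pi_T$, let $c'_T$ be the number of those opposite to $uw$, and $c''_T$ the number of those opposite to $wv$. The short arc from $p_u$ to $p_v$ is the union of the two smaller ones, so that $c'_T+c''_T$ of these vertices are opposite to $uv$. Dropping the index $T$ on the right-hand sides, we set
$$\delta_T=\varphi(A-c'-c'')-\varphi(A-c')-\varphi(A-c'')+\varphi(A)$$
and
$$\epsilon_T=\begin{cases}\varphi(A)&\text{if }\tau_T>0,\\ \varphi(B+c')+\varphi(B+c'')-\varphi(B+c'+c'')&\text{if }\tau_T<0.\end{cases}$$
Finally, for an edge $e$, we set
$$\rho_e=\Big(\sum_{T\text{ lateral with base }e}\epsilon_T\Big)-\psi(r_e).$$

\begin{lem}\label{lem-signs}
We have $\delta_T\geqslant 0$ for every lateral triple $T$, and $\rho_e\geqslant 0$ for every edge $e$.
\end{lem}

\begin{proof}
The first inequality is the convexity of $\varphi$.

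For the second one, let $e=uv$ and $m=n-2-r_e$. Let $w_1,\dots,w_m$ be the vertices between $u$ and $v$, labelled so that the times $\tau_i$ of the triples $T_i=\{u,w_i,v\}$ increase with $i$. Suppose that the first $q$ of these times are negative and the others positive. A vertex lies above $\Pi_{T_i}$ if and only if it is above $e$ at time $\tau_i$. Thus $w_1,\dots,w_{i-1}$ lie below $\Pi_{T_i}$, and $w_{i+1},\dots,w_m$ lie above it.
\begin{itemize}[label=$\circ$]
\item Assume $i>q$. We have $A_{T_i}\leqslant r_e+m-i$, hence $\epsilon_{T_i}\geqslant\varphi(r_e+m-i)$.
\item Assume $i\leqslant q$. For the triple $T_i$, the numbers $B$, $c'$ and $c''$ count disjoint sets of vertices, none of which contains $w_i,\dots,w_m$. Hence $B+c'+c''\leqslant r_e+i-1$. As $\varphi$ is non-increasing,
$$\epsilon_{T_i}\geqslant\varphi(B+c'+c'')\geqslant\varphi(r_e+i-1).$$
\end{itemize}
Adding up, and using the monotonicity of $\varphi$ once more, we get
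$$\sum_{i=1}^m\epsilon_{T_i}\geqslant\sum_{j=0}^{q-1}\varphi(r_e+j)+\sum_{j=0}^{m-q-1}\varphi(r_e+j)\geqslant\sum_{j=0}^{m-1}\varphi(r_e+j).$$
The last sum is $\psi(r_e)-\psi(n-2)$, and $\psi(n-2)=0$ since $k<n-2$.
\end{proof}

These are the terms that make up the excess in \eqref{eq-triple}.

\begin{theo}\label{theo-formula}
Let $D$ be a spherical arc drawing of $K_n$. For every outer face and every $0\leqslant k<\frac n2-1$, we have
$$\Ethree{k}=3\binom{k+4}{4}+\sum_{\substack{T\text{ lateral}\\ \tau_T<0}}\delta_T+\sum_e\rho_e.$$
In particular, $\Ethree{k}\geqslant 3\binom{k+4}{4}$.
\end{theo}

\begin{proof}
We consider the following three functions of $\tau$:
$$f=\sum_e\big(\psi(a_e)-\psi(a_e+c_e)\big),\qquad g=\sum_e\psi(a_e+c_e),\qquad \ell=\sum_e\psi(b_e+c_e).$$
By Lemma \ref{lem-sides}, $\Ethree{k}=f(0)+g(0)+\ell(0)$. Let $N=\sum_e\psi(r_e)$. For $\tau$ close to $-\infty$, the vertices above an edge are those between its endpoints, so that $c_e=0$ and $b_e=r_e$. For $\tau$ close to $+\infty$, they are all the other ones, so that $a_e+c_e=r_e$. Therefore,
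$$f(-\infty)=0,\qquad \ell(-\infty)=N,\qquad g(+\infty)=N.$$

The three functions only change at the times $\tau_T$, and at such a time only the terms of the three edges of $T$ are affected. Near $\tau_T$, a vertex outside $T$ is above an edge of $T$ if and only if it lies above $\Pi_T$. We compute the jumps as $\tau$ increases.
\begin{itemize}[label=$\circ$]
\item Assume $T$ is central. For each edge $e$ of $T$, the third vertex is opposite to $e$ and passes from below to above. Thus $a_e$ and $b_e+c_e$ do not change, while $a_e+c_e$ goes from $A_T$ to $A_T+1$. The jumps of $f$, $g$ and $\ell$ are
$$3\varphi(A_T),\qquad -3\varphi(A_T),\qquad 0.$$
\item Assume $T=\{u,w,v\}$ is lateral with base $uv$. The vertex $w$ passes from above $uv$ to below $uv$. The vertex $v$ passes from below $uw$ to above $uw$, and so does $u$ for the edge $wv$. The numbers $c_e$ do not change. We thus have the following values:
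$$\begin{array}{c|c|c|c}
e& c_e& a_e+c_e& b_e\\ \hline
uv& c'+c''& A+1\to A& B\to B+1\\
uw& c'& A\to A+1& B+1\to B\\
wv& c''& A\to A+1& B+1\to B
\end{array}$$
The jump of $g$ is $\varphi(A)-2\varphi(A)=-\varphi(A)$. The jump of $\sum_e\psi(a_e)$ is
$$\varphi(A-c'-c'')-\varphi(A-c')-\varphi(A-c''),$$
so that the jump of $f$ is $\delta_T$. The jump of $\ell$ is
$$\varphi(B+c')+\varphi(B+c'')-\varphi(B+c'+c'').$$
\end{itemize}
We follow $f$ and $\ell$ from $-\infty$ to $0$, and $g$ backwards from $+\infty$ to $0$. We obtain
\begin{align*}
f(0)&=3\sum_{\substack{T\text{ central}\\ \tau_T<0}}\varphi(A_T)+\sum_{\substack{T\text{ lateral}\\ \tau_T<0}}\delta_T,\\
g(0)&=N+3\sum_{\substack{T\text{ central}\\ \tau_T>0}}\varphi(A_T)+\sum_{\substack{T\text{ lateral}\\ \tau_T>0}}\epsilon_T,\\
\ell(0)&=N+\sum_{\substack{T\text{ lateral}\\ \tau_T<0}}\epsilon_T.
\end{align*}
In the sum of these three lines, every central triple appears once. By Proposition \ref{prop-count}, their total contribution is $3\binom{k+4}{4}-3N$. Grouping the lateral triples by their base, the terms $\epsilon_T$ add up to $N+\sum_e\rho_e$. The multiples of $N$ cancel, and we get the formula. The inequality follows from Lemma \ref{lem-signs}.
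\end{proof}

\begin{expl}
Take a slightly perturbed small regular pentagon centered at $o$, and $k=0$. All the times $\tau_T$ are negative, and the lateral triples are the five triples of consecutive vertices. All the $\epsilon_T$ and $\psi(r_e)$ vanish. We have $\delta_T=1$ if the two remaining vertices lie above $\Pi_T$, and $\delta_T=0$ otherwise. The lower faces of the convex hull of the $x_v$ triangulate the pentagon, and exactly two of the three triangles are lateral. Theorem \ref{theo-formula} gives $E_0=3+2$, and the $0$-edges are indeed the five diagonals.
\end{expl}

\section{Applications to crossings and shellability}

For any simple drawing and any outer face, we have \cite{AAF13}
$$\crs(D)=3\binom n4-\sum_i i(n-2-i)E_i.$$
Let $X_k=\Ethree{k}-3\binom{k+4}{4}$, and assume $n\geqslant 5$. Using $\sum_iE_i=\binom n2$, this identity becomes
$$\crs(D)-H(n)=\begin{cases}2X_{s-2}&\text{if }n=2s+1,\\ X_{s-2}+X_{s-3}&\text{if }n=2s.\end{cases}$$
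Theorem \ref{theo-formula} thus contains the bound $\crs(D)\geqslant H(n)$ of \cite{SW25}. For every $n$, some spherical arc drawing has exactly $H(n)$ crossings \cite{SW25}, so that the theorem is sharp for $k=\lfloor n/2\rfloor-2$.

\begin{expl}
Let $D$ be a spherical arc drawing of $K_{2s}$ with $H(2s)$ crossings, where $s\geqslant 3$. The numbers $X_{s-2}$ and $X_{s-3}$ are non-negative and have sum $0$, so both vanish. Taking their difference, we get
$$\Etwo{s-2}=3\binom{s+1}{3}$$
for every outer face.
\end{expl}

For smaller values of $k$, the numbers $\Etwo{k}$ behave differently. Let $\mu$ be the uniform probability measure on $S^2$. Let $v_1,v_2,\dots$ be independent points with law $\mu$, and let $D_n$ be the spherical arc drawing with vertices $v_1,\dots,v_n$.

\begin{theo}\label{theo-random}
There exists $\lambda_0>0$ with the following property. Let $0<\lambda\leqslant\lambda_0$ and $k=\lfloor(\frac12-\lambda)n\rfloor$. Then, almost surely,
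$$\limsup_{n\to\infty}\ \max_o\ \frac{\Etwo{k}(D_n,o)}{3\binom{k+3}{3}}<1,$$
where the maximum is over all outer faces. In particular, for large $n$, the drawing $D_n$ is neither bishellable nor seq-shellable.
\end{theo}

\begin{proof}
For linearly independent $o,u,v\in S^2$, let $\Delta_o(u,v)$ be the measure of the spherical triangle with vertices $o,-u,-v$. For $o$ fixed and $u,v$ independent with law $\mu$, this is a random variable $\Delta$ whose law does not depend on $o$. It is almost surely positive, so we can choose $0<\lambda_0<\frac12$ with $\mathbb P(\Delta\leqslant\lambda_0)\leqslant\frac14$. The eight triangles with vertices $\pm o,\pm u,\pm v$ tile the sphere, and their measures all have the law of $\Delta$. Hence $\mathbb E\Delta=\frac18$. Writing $x_+=\max(x,0)$, we get for $0<\lambda\leqslant\lambda_0$
\begin{equation}\label{eq-expectation}
\mathbb E(\Delta-\lambda)_+=\frac18-\lambda+\mathbb E(\lambda-\Delta)_+\leqslant\frac18-\frac{3\lambda}4<\Big(\frac12-\lambda\Big)^3.
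\end{equation}

Almost surely, the empirical measures $\mu_n$ of $v_1,\dots,v_n$ converge weakly to $\mu$. We assume this holds. Let $o_n$ be a generic point in a face of $D_n$ maximizing $\Etwo{k}$. By compactness, it is enough to consider a subsequence along which $o_n$ converges to some point $o$.

For $u,v\in S^2$ with $o_n,u,v$ linearly independent, we define $a_{uv}$, $b_{uv}$ and $c_{uv}$ as in Lemma \ref{lem-sides}, by counting the vertices of $D_n$ in the corresponding open cones of the basis $(o_n,u,v)$. We set
$$F_n(u,v)=\frac1n\big(k+1-\min(a_{uv},b_{uv}+c_{uv})\big)_+,$$
and $F_n(u,v)=0$ for the other pairs. These functions take values in $[0,1]$, and Lemma \ref{lem-sides} gives
$$\frac{2}{n^3}\Etwo{k}(D_n,o_n)=\iint F_n\,d\mu_n\,d\mu_n.$$

Suppose that $(u_n,v'_n)\to(u,v)$, with $o,u,v$ linearly independent. As $\mu$ gives no mass to great circles, the three counts for the pair $(u_n,v'_n)$ satisfy
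$$\frac an\to\frac12-\Delta_o(u,v),\qquad\frac bn\to\frac12,\qquad\frac cn\to\Delta_o(u,v).$$
Thus $F_n(u_n,v'_n)\to(\Delta_o(u,v)-\lambda)_+$. This holds for $\mu\otimes\mu$-almost every pair $(u,v)$, so the extended continuous mapping theorem \cite[Theorem 1.11.1]{VW96} yields
$$\frac{2}{n^3}\Etwo{k}(D_n,o_n)\longrightarrow\mathbb E(\Delta-\lambda)_+.$$
On the other hand, $\frac{2}{n^3}\cdot3\binom{k+3}{3}\to(\frac12-\lambda)^3$. The first statement now follows from \eqref{eq-expectation}.

A bishellable drawing \cite{AAF18}, or a seq-shellable drawing \cite{MO18}, has a face for which \eqref{eq-double} holds for all $k\leqslant\lfloor n/2\rfloor-2$. For large $n$, the drawing $D_n$ has no such face.
\end{proof}

The reverse inclusion fails for an elementary reason, the lack of convexity in the sense of \cite{AMRS22}.

\begin{expl}
In a spherical arc drawing, every triangle bounds a closed disc that contains each edge whose two endpoints it contains. Consider a $2$-page drawing of $K_5$, with vertices $1,\dots,5$ in this order on the spine, in which the edges $13$, $15$, $25$ are in the upper page and the edges $35$, $14$ are in the lower page. The vertices $2$ and $4$ lie in different discs bounded by the triangle $135$. The edge $25$ crosses $13$ and the edge $14$ crosses $35$, so neither disc has the above property. This drawing is bishellable and seq-shellable, like every $2$-page drawing, but it is not homeomorphic to a spherical arc drawing.
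\end{expl}

\end{document}
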